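# Exact Lindahl Equilibria and Core Allocations for Public Goods with Funding Caps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kroer and Peters showed that for linear utilities over capped public goods, the conditions of Lindahl equilibrium can be met up to an error $\varepsilon$ in polynomial time. We strengthen this theorem and show where it stops.

With common caps, the first $k$ bits of an *exact* equilibrium can be computed in time polynomial in $k$ and the input size. The same holds whenever the agents' utilities for each project are multiples of one piecewise-linear concave function. For all separable piecewise-linear concave (SPLC) utilities, we compute in polynomial time a rational allocation that lies *exactly* in the weak core.

If agents have individual caps, then even approximate Lindahl equilibrium is PPAD-complete, however close the caps are to each other. This settles the complexity of the SPLC case, which Kroer and Peters left open. We also prove that the optimum of their convex program is unique in utilities.

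## 1 Introduction

Suppose that a group must divide a budget among divisible public projects, and that each member is entitled to direct a share of it. Participatory budgeting and fractional committee elections are two examples. A standard fairness requirement is the *core*: no coalition should be able to do better by spending its own shares. Foley (1970) showed that *Lindahl equilibria*, in which all agents demand the same allocation at personalized prices, meet this requirement.

For linear utilities, an equilibrium is found by maximizing Nash welfare (Fain et al., 2016). This fails once projects have funding caps. Fain et al. asked for an algorithm in that case, and Cheng et al. (2020) and Suzuki and Vollen (2024) asked how to compute any core allocation.

Kroer and Peters (2026) found a convex program whose optima are Lindahl equilibria in the presence of caps. From it they obtained a polynomial-time algorithm for *$\varepsilon$-Lindahl equilibrium*. Their theorem leaves three gaps.

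- The output nearly satisfies the equilibrium conditions, but is not shown to be near an equilibrium. In general, the second task can be much harder than the first (Etessami and Yannakakis, 2010).
- The output may exceed the budget, and it lies only in an approximate core.
- All agents must have the same cap for a project. For SPLC utilities, the computation of equilibria was left open.

### 1.1 Contributions

We close all three gaps.

**Exact equilibrium (Theorem 4.5).** Equilibria can be irrational (Kroer and Peters, 2026, Section 4.1), so they cannot be output as rational vectors. We single out one exact equilibrium and compute its allocation and prices to within $2^{-k}$, in time polynomial in $k$ and the input size. The result covers all scalar separable piecewise-linear concave utilities, and it implies the theorem of Kroer and Peters with no budget overshoot. We also answer their question of whether the optimum of their program is unique in utilities: it is (Theorem 4.2).

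**Exact core (Theorem 5.2).** For every SPLC instance, we compute in polynomial time a rational, Pareto-optimal allocation in the weak core. Under the cap-sufficiency condition of Kroer and Peters it lies in the core, which can be empty without that condition.

**Hardness (Theorem 6.1).** For SPLC utilities, $\varepsilon$-Lindahl equilibrium is PPAD-complete. This holds even for linear utilities with individual caps, when each project is liked by at most two agents and their caps differ by a factor of at most $1+\kappa$, for any fixed $\kappa>0$. So on these instances the core is easy to find, while equilibrium is hard.

### 1.2 Related Work

*Convex programs.* Fain et al. (2016) treat scalar separable utilities under a non-satiation condition that excludes kinks. Tao and Zheng (2025) treat homogeneous utilities through a duality with Fisher markets. The program in Section 4 and the splitting of projects into segments are due to Kroer and Peters (2026). The cost shares $q_{ij}$ that we use are implicit in their KKT analysis, and correspond for approval utilities to the proportional payments of Goel et al. (2026). Extremal equilibrium prices have been studied for Fisher markets with earning and utility limits (Bei et al., 2019).

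*Rounding.* Rounding by simultaneous Diophantine approximation is a classical technique (Frank and Tardos, 1987; Grötschel et al., 1988), and Jain (2007) used it for market equilibria. We apply it to an irrational equilibrium, and preserve one certificate of stability for each of the exponentially many coalitions.

*Hardness.* For private goods, SPLC equilibria are PPAD-complete (Chen and Teng, 2009; Vazirani and Yannakakis, 2011). For public goods, the closest result is by Pyne and Verma (2026). They prove hardness of the approximate core, and hence of approximate Lindahl equilibrium, for *non-separable* utilities, starting from the PCP-for-PPAD conjecture. That route is not available for SPLC utilities, where the core is tractable. They also reduce a multiplicative version of Lindahl equilibrium to End-of-Line for general concave utilities. In our reduction, one agent's multiplier determines another agent's payment, as in the pacing games of Chen et al. (2021).

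## 2 Setup

There is a set $N$ of $n$ agents and a set $M$ of $m$ projects. Agent $i$ has an endowment $B_i>0$. We write $B(S)=\sum_{i\in S}B_i$ and $B=B(N)$. An *allocation* is a vector $x\in\mathbb R^M_{\ge0}$ with $\sum_jx_j\le B$.

Utilities are *SPLC*: $u_i(x)=\sum_jf_{ij}(x_j)$, where each $f_{ij}$ is nondecreasing, concave and piecewise linear on $[0,\infty)$, with $f_{ij}(0)=0$. Endowments, breakpoints and slopes are rationals given in binary. Agent $i$ *likes* $j$ if $f_{ij}\not\equiv0$. The set $M_i$ of projects liked by $i$ and the set $N_j$ of agents who like $j$ are assumed nonempty. We consider three special cases:

- the *capped setting*, where $f_{ij}(t)=v_{ij}\min\{t,c_j\}$ with $c_j\in(0,\infty]$;
- *scalar separable* utilities, where $f_{ij}=v_{ij}\,g_j$ for a common function $g_j$;
- *individual caps*, where $f_{ij}(t)=v_{ij}\min\{t,c_{ij}\}$.

Kroer and Peters impose $x_j\le c_j$ as a constraint in the capped setting. For allocations that respect the caps, as ours will, the two formulations give the same equilibria and the same core.

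### 2.1 Lindahl Equilibrium and the Core

We use the approximation notion of Kroer and Peters (2026, Section 5.3).

**Definition 2.1 (Lindahl equilibrium).** A vector $x\ge0$ and prices $p=(p_{ij})\ge0$ form an *$\varepsilon$-Lindahl equilibrium* if

1. $\sum_jx_j\le B+\varepsilon$;
2. $\langle p_i,x\rangle\le B_i$ for all $i$;
3. $u_i(y)\le u_i(x)+\varepsilon$ for all $i$ and all $y\ge0$ with $\langle p_i,y\rangle\le B_i$;
4. $\sum_ip_{ij}\le1$ and $x_j(1-\sum_ip_{ij})\le\varepsilon$ for all $j$.

For $\varepsilon=0$ this is a *Lindahl equilibrium*. It is *zero-respecting* if $p_{ij}x_j=0$ whenever $j\notin M_i$.

**Definition 2.2 (Core).** A nonempty set $S\subseteq N$ *weakly blocks* an allocation $x$ if some $z\ge0$ with $\sum_jz_j\le B(S)$ satisfies $u_i(z)\ge u_i(x)$ for all $i\in S$, with at least one strict inequality. It *strictly blocks* $x$ if all these inequalities can be made strict.

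The *core* consists of the allocations that no set weakly blocks, and the *weak core* of those that no set strictly blocks. An allocation is *Pareto-optimal* if $N$ does not weakly block it.

### 2.2 The Segment Instance

Cut each project $j$ at every point where some $f_{ij}$ changes slope. Give the last, unbounded piece the length $2B$, and discard pieces on which all slopes are zero. The *segment instance* is the instance of the capped setting whose projects are these pieces, with lengths as caps and slopes as valuations.

Adding up the pieces of each project turns an allocation of the segment instance into one of the original instance. By concavity, no utility decreases. Conversely, filling pieces in order turns any original allocation into a segment allocation with the same utilities and no greater cost. Hence Pareto-optimality and membership in the core or weak core transfer from the segment instance to the original one.

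An instance is *cap-sufficient* if its segment instance satisfies
$$\sum_{j\in M_i}c_j\ \ge\ B\big(\{k\in N: M_k\cap M_i\neq\emptyset\}\big)\qquad\text{for all }i.$$

## 3 Optimization and Complexity Background

We use five known results. Logarithms are natural, and $t^+=\max\{t,0\}$.

**Theorem 3.1 (Grötschel et al., 1988, Theorem 4.3.13).** *Let $F:\mathbb R^n\to\mathbb R$ be convex, $L$-Lipschitz, and computable to any number of bits in polynomial time. One can minimize $F$ over a rational box up to additive error $\varepsilon$, in time polynomial in the size of the box's description, $\log L$ and $\log(1/\varepsilon)$.*

**Theorem 3.2 (Cook et al., 1986; see Schrijver, 1986, Theorem 10.5).** *Let $A$ be an integer matrix with $m$ columns whose subdeterminants are at most $\Delta$ in absolute value. Suppose a linear function has a finite maximum on both $\{Ax\le r\}$ and $\{Ax\le r'\}$. Then every maximizer on the first set is within $\ell_\infty$-distance $m\Delta\|r-r'\|_\infty$ of a maximizer on the second.*

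**Theorem 3.3 (Lenstra et al., 1982, Proposition 1.39).** *Given $y\in\mathbb Q^m$ and rational $\theta\in(0,1)$, one can find in polynomial time $P\in\mathbb Z^m$ and an integer $Q$ with $1\le Q\le2^{m(m+1)/4}\theta^{-m}$ and $\|Qy-P\|_\infty\le\theta$.*

A *threshold game* (Papadimitriou and Peng, 2021) is a directed graph. A *$\delta$-equilibrium* assigns $z_\tau\in[0,1]$ to each node $\tau$ so that
$$\sum_{\sigma\to\tau}z_\sigma>\tfrac12+\delta\ \Rightarrow\ z_\tau\le\delta,\qquad\qquad\sum_{\sigma\to\tau}z_\sigma<\tfrac12-\delta\ \Rightarrow\ z_\tau\ge1-\delta .$$

**Theorem 3.4 (Deligkas et al., 2024, Theorem 4.23).** *For every $\delta<1/6$, finding a $\delta$-equilibrium is PPAD-complete, even if all in-degrees and out-degrees are at most two.*

**Theorem 3.5 (Etessami and Yannakakis, 2010, Proposition 2.2).** *Consider self-maps $\Phi$ of a rational box that are computable in polynomial time and have a Lipschitz constant of polynomial bit length. Finding $y$ with $\|\Phi(y)-y\|_\infty\le\rho$, for $\rho>0$ given in binary, is in PPAD.*

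## 4 Public Goods with Common Caps

Consider the capped setting. Infinite caps are replaced by $2B$, and valuations are scaled so that $v_{ij}>1$ whenever $v_{ij}>0$. The program of Kroer and Peters has a variable $b_{ij}\ge0$ for each $j\in M_i$:
$$\max\ G(b)=\sum_{i,\,j\in M_i}b_{ij}\log\frac{v_{ij}x_j}{b_{ij}}\quad\text{s.t.}\quad s_i:=\sum_jb_{ij}\le B_i,\quad x_j:=\sum_ib_{ij}\le c_j. \tag{P}$$
Terms with $b_{ij}=0$ count as zero. We call an allocation *optimal* if it comes from an optimal $b$.

### 4.1 The Dual Program and Uniqueness of Utilities

For multipliers $\alpha\in(0,1]^N$, define
$$w_j=\sum_i\alpha_iv_{ij},\qquad q_{ij}=\frac{\alpha_iv_{ij}}{w_j},\qquad D(\alpha)=\sum_jc_j(\log w_j)^+-\sum_iB_i\log\alpha_i .$$
One can read $w_j$ as the total willingness to pay for $j$, and $q_{ij}$ as the cost share of $i$. We call $\alpha$ *optimal* if it minimizes $D$. For $0\le x\le c$, the pair $(x,\alpha)$ is *balanced* if

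- **(B1)** $x_j=c_j$ when $w_j>1$, and $x_j=0$ when $w_j<1$;
- **(B2)** $\sum_jq_{ij}x_j\le B_i$, with equality when $\alpha_i<1$.

**Lemma 4.1 (Duality).** *For all $b\ge 0$ and $\alpha\in(0,1]^N$,*
$$D(\alpha)-G(b)=\sum_j\sum_{i\in N_j}b_{ij}\log\frac{b_{ij}}{q_{ij}x_j}+\sum_j\big(c_j(\log w_j)^+-x_j\log w_j\big)+\sum_i(B_i-s_i)\log\frac1{\alpha_i}.\tag{1}$$
*The minimum $D^*$ of $D$ is attained and equals the value of (P). A pair $(x,\alpha)$ is balanced if and only if both $x$ and $\alpha$ are optimal. In that case $b_{ij}=q_{ij}x_j$ is optimal.*

*Proof.* Substituting $v_{ij}=q_{ij}w_j/\alpha_i$ into $G$ gives (1). The $j$th term of the first sum is $x_j$ times a KL divergence. So it is nonnegative, and it vanishes exactly when $b_{ij}=q_{ij}x_j$ for all $i$. For feasible $b$, the terms of the other two sums are nonnegative too. All three sums vanish exactly when $b_{ij}=q_{ij}x_j$ and $(x,\alpha)$ is balanced.

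It remains to show that there is no duality gap. The function $G$ is concave and continuous, and $b=0$ satisfies the budget constraints strictly. Hence there is $\lambda\ge0$ such that the value of (P) is the maximum of $G(b)+\sum_i\lambda_i(B_i-s_i)$ over $b\ge0$ with $x\le c$. For $\alpha_i=e^{-\lambda_i}$, identity (1) shows that this maximum is $D(\alpha)$. ∎

**Theorem 4.2 (Uniqueness of utilities).** *Let $\alpha$ be optimal, and put*
$$s_i^*=\min\Big\{B_i,\sum_jq_{ij}c_j\Big\},\qquad u_i^*=\frac1{\alpha_i}\Big(s_i^*+\sum_jq_{ij}c_j(w_j-1)^+\Big).\tag{2}$$
*The set of optimal allocations is*
$$X^*=\Big\{x:\ 0\le x\le c,\quad u_i(x)=u_i^*\text{ for all }i,\quad\sum_jx_j=\sum_is_i^*\Big\}.$$
*Every $x\in X^*$ satisfies $\sum_jq_{ij}x_j=s_i^*$. If $s_i^*<B_i$, then it also satisfies $x_j=c_j$ for all $j\in M_i$.*

*Proof.* If $x$ satisfies (B1), then
$$\alpha_iu_i(x)=\sum_jq_{ij}w_jx_j=\sum_jq_{ij}x_j+\sum_jq_{ij}c_j(w_j-1)^+.\tag{3}$$

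Let $x^*$ be optimal, so that $(x^*,\alpha)$ is balanced. The spending $\sum_jq_{ij}x^*_j$ is at most both terms of the minimum in (2). If $\alpha_i<1$, it equals the first term. If $\alpha_i=1$, then $w_j\ge v_{ij}>1$ for all $j\in M_i$, so these projects are at their caps and the spending equals the second term. This proves the last two claims for $x^*$, and (3) gives $x^*\in X^*$.

Conversely, let $x\in X^*$. The linear function $\sum_j(w_j-1)x_j=\sum_i\alpha_iu_i(x)-\sum_jx_j$ takes the same value at $x$ and at $x^*$. Condition (B1) says exactly that this function is maximized over the box $[0,c]$, so $x$ satisfies (B1). Now (3) gives $\sum_jq_{ij}x_j=s_i^*$, and (B2) follows. ∎

The constraint matrix of $X^*$ is rational, and only the right-hand side depends on $\alpha$. So we never need to decide whether $w_j>1$, which an approximation of $\alpha$ might not reveal.

### 4.2 The Least Dual Solution

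From now on, we scale the currency so that endowments and caps are integers. We also scale the valuations so that the positive ones are integers of size at least $2$. Let $U$ be the largest of $n$, $m$, $B$, the caps and the valuations. Then $\log U$ is polynomial in the input size.

Let $(x,\alpha)$ be balanced. Funded projects have $w_j\ge1$. So if $\alpha_i<1$, then $1\le B_i=\sum_jq_{ij}x_j\le\alpha_iu_i(x)\le\alpha_iU^2$. Thus every optimal $\alpha$ satisfies
$$\alpha_i\ge U^{-2},\qquad\qquad q_{ij}\ge\frac{2U^{-2}}{nU}\ge2U^{-4}\quad\text{for }j\in M_i.\tag{4}$$

The optimal multipliers therefore form a compact set. Let $\alpha^\circ$ minimize $\sum_i\log\alpha_i$ over this set, and write $w^\circ,q^\circ$ for the associated quantities.

The function $D$ need not be strictly convex, and we have no useful lower bound on the positive coordinates of an optimal allocation. The next lemma uses integrality in place of such a bound.

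**Lemma 4.3 (One-sided error bound).** *Let $0<h\le1$ and $\alpha\in(0,1]^N$. If $D(\alpha)-D^*<h^2/(8U^4)$, then $\alpha_i>e^{-nh}\alpha_i^\circ$ for all $i$.*

Letting $h\to0$ shows that $\alpha^\circ$ is the coordinatewise least optimal solution. In particular it is unique.

*Proof.* Put $d_i=\log(\alpha_i^\circ/\alpha_i)$ and suppose that $\max_id_i\ge nh$. The $n$ intervals $(rh,(r+1)h)$, $0\le r<n$, together contain at most $n-1$ of the $d_i$, so one of them contains none. Let $S\neq\emptyset$ be the set of agents whose $d_i$ lies above that interval. Then
$$d_i\ge h\quad\text{and}\quad d_i-d_k\ge h\qquad\text{for all }i\in S,\ k\notin S .$$
Let $J$ be the set of projects with $N_j\subseteq S$ and $w_j^\circ>1$. Let $K$ be the set of all other projects liked by a member of $S$.

Fix an optimal allocation $x$. We apply (1) to $\alpha$ and the optimal solution $b_{ij}=q^\circ_{ij}x_j$, and bound three kinds of terms from below.

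- *Let $j\in K$ be liked by some $i\in S$ and some $k\notin S$.* Put $t_l=\log(q^\circ_{lj}/q_{lj})$ for $l\in N_j$, and $\phi(t)=t+e^{-t}-1\ge0$. The $j$th term of the first sum equals $x_j\sum_lq^\circ_{lj}\phi(t_l)$. Since $t_i-t_k=d_i-d_k\ge h$, one of $|t_i|,|t_k|$ is at least $h/2$. We have $\phi(t)\ge h^2/16$ whenever $|t|\ge h/2$. By (4), the term is at least $x_jh^2/(8U^4)$.
- *Let $j\in K$ have $N_j\subseteq S$.* Then $w_j\le e^{-h}w_j^\circ\le e^{-h}$. So the $j$th term of the second sum is at least $x_jh$.
- *Let $i\in S$.* Then $\log(1/\alpha_i)\ge d_i\ge h$. So the $i$th term of the third sum is at least $(B_i-s_i)h$.

The hypothesis therefore gives $\sum_{j\in K}x_j+\sum_{i\in S}(B_i-s_i)<1$.

The projects in $J$ are at their caps and are paid for entirely by $S$. Hence
$$B(S)-\sum_{j\in J}c_j=\sum_{i\in S}(B_i-s_i)+\sum_{j\in K}x_j\sum_{i\in S}q^\circ_{ij}.$$
The left side is an integer and the right side lies in $[0,1)$, so both are zero. Thus $s_i=B_i$ for all $i\in S$. Also $x_j=0$ for all $j\in K$, and so $w_j^\circ\le1$ for these projects.

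Now multiply $\alpha_i^\circ$ by a common factor slightly below $1$ for all $i\in S$. Projects in $J$ keep their cost shares and still have $w_j>1$. Projects in $K$ are unfunded and still have $w_j\le1$. No other project is affected, and no agent's spending changes. So the new multipliers are balanced with $x$, hence optimal. This contradicts the choice of $\alpha^\circ$. ∎

### 4.3 Computing an Exact Equilibrium

Let $x^\circ$ be the lexicographically largest point of $X^*$.

**Lemma 4.4.** *The vectors $\log\alpha^\circ$ and $x^\circ$ can be computed to within $\varepsilon$ in each coordinate, in time polynomial in the input size and $\log(1/\varepsilon)$.*

*Proof.* Write $\mu^\circ=\log\alpha^\circ$. Given rational $h\in(0,1]$, put $R=\lceil2\log U\rceil$ and $\eta=h^2/(8U^4(nR+2))$. The function $\mu\mapsto D(e^\mu)+\eta\sum_i\mu_i$ is convex and $U^{O(1)}$-Lipschitz. By Theorem 3.1, we can minimize it up to error $\eta h$ over $[-R,0]^N$. This box contains $\mu^\circ$ by (4), so the result $\mu$ satisfies
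$$D(e^\mu)-D^*+\eta\sum_i(\mu_i-\mu_i^\circ)\le\eta h .$$
This has two consequences. First, $D(e^\mu)-D^*\le\eta(nR+1)$, so Lemma 4.3 gives $\mu_i-\mu_i^\circ>-nh$ for all $i$. Second, $\sum_i(\mu_i-\mu_i^\circ)\le h$. Together they give $\|\mu-\mu^\circ\|_\infty\le n^2h$.

For the allocation, write $X^*=\{x:Ax\le r\}$, where $A$ has integer entries of absolute value at most $U$. The expressions in (2) are $U^{O(1)}$-Lipschitz functions of $\mu$ on $[-R,0]^N$. So for any $\delta>0$ we can compute a rational $r'$ with $r\le r'\le r+\delta\mathbf 1$, in time polynomial in the input size and $\log(1/\delta)$.

The polytope $\{Ax\le r'\}$ contains $X^*$, so it is nonempty. We find its lexicographically largest point $x'$ by solving $m$ linear programs. For small enough $\zeta>0$, the points $x^\circ$ and $x'$ are the unique maximizers of $\sum_j\zeta^jx_j$ on their respective polytopes. Theorem 3.2 gives $\|x'-x^\circ\|_\infty\le m\cdot m!\,U^m\delta$. We choose $\delta$ so that this is at most $\varepsilon$. ∎

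**Theorem 4.5 (Computing an exact equilibrium).** *Every scalar separable instance, and in particular every instance of the capped setting, has a zero-respecting Lindahl equilibrium $(x^\circ,p^\circ)$ with the following property. Given $\varepsilon\in(0,1)$, one can compute rational $x\ge0$ and $p$ with*
$$x_j^\circ-\varepsilon\le x_j\le x_j^\circ,\qquad(1-\varepsilon)p^\circ_{ij}\le p_{ij}\le p^\circ_{ij}\qquad\text{for all }i,j,$$
*in time polynomial in the input size and $\log(1/\varepsilon)$.*

*Proof.* Apply the preceding results to the segment instance, and let $x_j^\circ$ be the total funding of the pieces of $j$. Let $\gamma_{j1}>\gamma_{j2}>\cdots$ be the positive slopes of $g_j$, and put $W_j=\sum_i\alpha_i^\circ v_{ij}$. The $r$th piece of $j$ has willingness to pay $W_j\gamma_{jr}$. Its cost shares are $\alpha_i^\circ v_{ij}/W_j$, which do not depend on $r$. Define
$$p_{ij}^\circ=\alpha_i^\circ v_{ij}\min\{\gamma_{j1},1/W_j\}.$$
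These prices are zero-respecting. We claim that $x_j^\circ$ maximizes $\alpha_i^\circ f_{ij}(t)-p_{ij}^\circ t$ over $t\ge0$.

- Suppose $W_j\gamma_{j1}\ge1$. Then the prices are the cost shares, so they sum to $1$, and the function equals $p_{ij}^\circ(W_jg_j(t)-t)$. By (B1), pieces with $W_j\gamma_{jr}>1$ are full and pieces with $W_j\gamma_{jr}<1$ are empty. A piece truncated to length $2B$ is not full, so it has $W_j\gamma_{jr}\le1$. Hence $x_j^\circ$ maximizes $W_jg_j(t)-t$.
- Suppose $W_j\gamma_{j1}<1$. Then $x_j^\circ=0$, and the prices sum to less than $1$. The function equals $\alpha_i^\circ v_{ij}(g_j(t)-\gamma_{j1}t)\le0$.

This proves the claim and condition 4 of Definition 2.1. It also shows that $\langle p_i^\circ,x^\circ\rangle=s_i^*\le B_i$, which gives conditions 1 and 2. If $s_i^*=B_i$, then condition 3 follows by summing the claim over $j$. If $s_i^*<B_i$, then all pieces that $i$ likes are full by Theorem 4.2. None of them is truncated, so $i$ has the largest possible utility.

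Lemma 4.4 approximates $x^\circ$ additively and $\alpha^\circ$ multiplicatively, and so it approximates $p^\circ$ multiplicatively. We compute both to accuracy $\varepsilon/2$. We then replace each $x_j$ by $(x_j-\varepsilon/2)^+$ and multiply all prices by $1-\varepsilon/2$. ∎

Theorem 4.5 implies the approximation theorem of Kroer and Peters. Indeed, the pair $(x,p)$ respects the total budget and every individual budget exactly, and it satisfies condition 4 with error $\varepsilon B$. If $y$ is affordable at $p_i$, then $(1-\varepsilon)y$ is affordable at $p_i^\circ$. By concavity, $(1-\varepsilon)u_i(y)\le u_i(x^\circ)\le u_i(x)+mV\varepsilon$, where $V$ is the largest slope. So for $\varepsilon\le1/2$, condition 3 holds with error $(2B+m)V\varepsilon$.

## 5 Computing Exact Core Allocations

We now allow arbitrary SPLC utilities. Throughout this section, $x^\circ$, $\alpha^\circ$ and $U$ refer to the segment instance. The plan is to round $x^\circ$ so that *every* simple linear inequality it satisfies is preserved, and then to certify stability by such inequalities.

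**Lemma 5.1 (Rounding).** *Given an integer $H\ge1$, one can compute a rational vector $\hat x$, in time polynomial in the input size and $\log H$, such that*
$$\langle a,x^\circ\rangle\le\beta\ \Longrightarrow\ \langle a,\hat x\rangle\le\beta\qquad\text{for all }a\in\mathbb Z^M\text{ with }\|a\|_1\le H\text{ and all }\beta\in\mathbb Z .$$

*Proof.* Let $\theta=1/(3H)$. By Lemma 4.4, compute $y$ with $\|y-x^\circ\|_\infty\le2^{-m^2}\theta^{m+1}$. Theorem 3.3 then gives $P$ and $Q$ with $\|Qx^\circ-P\|_\infty\le2\theta$. If $\langle a,x^\circ\rangle\le\beta$, then $\langle a,P\rangle\le Q\beta+2/3$. By integrality, $\langle a,P\rangle\le Q\beta$. Take $\hat x=P/Q$. ∎

**Theorem 5.2 (Exact core).** *For SPLC utilities, one can compute in polynomial time a rational allocation that is Pareto-optimal and lies in the weak core. If the instance is cap-sufficient, the allocation lies in the core.*

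*Proof.* By Section 2.2, we may work in the segment instance. Apply Lemma 5.1 with $H=(n+m)!\,U^{2(n+m)+3}$. Then $0\le\hat x\le c$ and $\sum_j\hat x_j\le B$. Moreover, $\hat x_j=c_j$ whenever $x_j^\circ=c_j$.

Let $T=\{i:s_i^*=B_i\}$. We show that no $S\subseteq T$ weakly blocks $\hat x$. Consider the polyhedron
$$\mathcal P_S=\Big\{(a,y)\in[U^{-2},1]^S\times\mathbb R^M_{\ge0}:\ \sum_{i\in S}a_iv_{ij}\le1+y_j\ \text{ for all }j\Big\}$$
and the function
$$\Lambda(x;a,y)=B(S)+\sum_jc_jy_j-\sum_{i\in S}a_iu_i(x).$$

*Certificates.* Suppose that $\Lambda(x;a,y)\le0$ for some $(a,y)\in\mathcal P_S$. Every $z\in[0,c]$ with $\sum_jz_j\le B(S)$ then satisfies
$$\sum_{i\in S}a_iu_i(z)\le\sum_j(1+y_j)z_j\le B(S)+\sum_jc_jy_j\le\sum_{i\in S}a_iu_i(x).$$
Since all $a_i$ are positive, $S$ does not weakly block $x$.

*A certificate for $x^\circ$.* Take $a_i=\alpha_i^\circ$ and $y_j=(w_j^\circ-1)^+\sum_{i\in S}q_{ij}^\circ$. This point lies in $\mathcal P_S$, by (4) and because $\sum_{i\in S}a_iv_{ij}=w_j^\circ\sum_{i\in S}q^\circ_{ij}$. By (2), we have $\Lambda(x^\circ;a,y)=B(S)-\sum_{i\in S}s_i^*=0$.

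*A certificate for $\hat x$.* The function $\Lambda(x^\circ;\cdot)$ is affine and bounded below on $\mathcal P_S$, and this polyhedron contains no line. So some vertex $(a,y)$ satisfies $\Lambda(x^\circ;a,y)\le0$. The polyhedron is defined by integer inequalities with coefficients at most $U^2$ in absolute value. By Cramer's rule, the vertex has a common denominator $\Delta\le(n+m)!\,U^{2(n+m)}$.

Thus $\Delta\cdot\Lambda(x;a,y)\le0$ is an integer inequality in $x$, and its coefficient vector has $\ell_1$-norm at most $\Delta nmU\le H$. By Lemma 5.1, it holds at $\hat x$. So $S$ does not weakly block $\hat x$.

*The remaining agents.* If $i\notin T$, then by Theorem 4.2 all projects in $M_i$ are at their caps in $x^\circ$, and hence in $\hat x$. Such an agent cannot strictly improve. Therefore $\hat x$ lies in the weak core. Moreover, these projects are paid for by agents $k$ with $M_k\cap M_i\ne\emptyset$, and one of those agents, $i$ itself, has money left. This violates cap-sufficiency. So on cap-sufficient instances $T=N$, and $\hat x$ lies in the core.

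Finally, solve the linear program that maximizes $\sum_iu_i(x)$ over allocations $x\le c$ with $u_i(x)\ge u_i(\hat x)$ for all $i$. Its solution is Pareto-optimal, and any set that blocks it also blocks $\hat x$ in the same sense. ∎

In particular, an exact fractional core committee for approval ballots can be found in time polynomial in the numbers of voters and candidates.

**Example 5.3 (The core can be empty).** Three agents have endowment $1$, and each likes only a personal project. The first project has cap $1/2$ and the others are uncapped. Agent 1 blocks unless $x_1\ge1/2$. In that case one of the other agents gets at most $5/4$. This agent and agent 1 weakly block by funding their two projects with $3/2$ and $1/2$. So the last sentence of Theorem 5.2 needs a hypothesis.

## 6 Public Goods with Individual Caps

Theorem 4.5 relies on the cost shares being the same on all pieces of a project. We now show that an arbitrarily small disagreement about caps makes the problem hard.

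**Theorem 6.1 (PPAD-completeness).** *For SPLC utilities and $\varepsilon>0$ given in binary, computing a zero-respecting $\varepsilon$-Lindahl equilibrium is in PPAD.*

*For every rational $\kappa>0$, there is $\varepsilon_0>0$ such that it is PPAD-hard to compute*

- *a zero-respecting $\varepsilon_0$-Lindahl equilibrium, and*
- *any $(\varepsilon_0/n)$-Lindahl equilibrium.*

*Hardness holds for linear utilities with individual caps, even if each project is liked by at most two agents, whose caps differ by a factor of at most $1+\kappa$. In addition, each agent may be assumed to like at most five projects, and all numbers may be taken from a fixed finite set.*

Membership is proved in Appendix A. The rest of this section proves hardness.

### 6.1 The Construction

Take a threshold game with in-degrees and out-degrees at most two. For a node $\tau$, let $k_\tau$ be its in-degree, and let $d_\tau$ be the maximum of $1$ and its out-degree. Create an *input agent* $a_\tau$ with endowment $200k_\tau+5/2$, and an *output agent* $o_\tau$ with endowment $200d_\tau$. There are four projects per node and one per arc, with the following pairs (slope, cap).

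| Project | Input agent | Output agent |
|---|---|---|
| $\mathrm{sw}_\tau$ | $a_\tau$: $(1/100,\ d_\tau)$ | $o_\tau$: $(49/50,\ d_\tau)$ |
| $\mathrm{lo}_\tau$ | $a_\tau$: $(1,\ 2)$ | |
| $\mathrm{hi}_\tau$ | $a_\tau$: $(1/3,\ \infty)$ | |
| $\mathrm{res}_\tau$ | | $o_\tau$: $(1,\ \infty)$ |
| arc $(\sigma,\tau)$ | $a_\tau$: $(1,\ 400)$ | $o_\sigma$: $(1/2,\ 400(1+\kappa))$ |

We decode an allocation by $z_\tau=\min\{1,x_{\mathrm{sw}_\tau}/d_\tau\}$.

The input agent pays a small share of the *switch* $\mathrm{sw}_\tau$, so a small change in its spare money turns the switch on or off. The output agent pays the rest, and then contributes less to the outgoing arcs. The next input agent has to cover the shortfall. No influence travels backwards along an arc, because only the input agent is at its cap there.

### 6.2 Local Equilibrium Conditions

An *$\eta$-solution* consists of $x\ge0$, prices $p_{ij}\ge0$ for $j\in M_i$, and multipliers $\alpha_i\in[0,3]$ such that

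- **(L1)** $\alpha_if_{ij}(t)-p_{ij}t\le\alpha_if_{ij}(x_j)-p_{ij}x_j+\eta$ for all $j\in M_i$ and $t\ge0$;
- **(L2)** $|B_i-\sum_{j\in M_i}p_{ij}x_j|\le\eta$ for all $i$;
- **(L3)** $\sum_{i\in N_j}p_{ij}\le1$ and $x_j(1-\sum_{i\in N_j}p_{ij})\le\eta$ for all $j$.

**Lemma 6.2.** *Every $\varepsilon$-Lindahl equilibrium of the constructed instance extends to a $4n\varepsilon$-solution. If it is zero-respecting, it extends to a $3\varepsilon$-solution.*

*Proof.* Agent $i$'s utility maximization problem is a linear program with value at most $u_i(x)+\varepsilon$. By duality, there is $\beta_i\ge0$ with
$$u_i(y)+\beta_i(B_i-\langle p_i,y\rangle)\le u_i(x)+\varepsilon\qquad\text{for all }y\ge0 .$$
Every agent likes an uncapped project with slope at least $1/3$ and price at most $1$. Hence $\beta_i\ge1/3$. With $\alpha_i=1/\beta_i$, we obtain
$$\alpha_iu_i(y)+B_i-\langle p_i,y\rangle\le\alpha_iu_i(x)+3\varepsilon .$$
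Let $y$ differ from $x$ only in coordinate $j$. Since $\langle p_i,x\rangle\le B_i$, this gives (L1) with $\eta=3\varepsilon$.

Next let $y$ equal $x$ on $M_i$ and be zero elsewhere. This gives $B_i-\sum_{j\in M_i}p_{ij}x_j\le3\varepsilon$, and hence (L2). It also shows that $i$ spends at most $3\varepsilon$ outside $M_i$. So (L3) holds with $\eta=\varepsilon+3n\varepsilon$, and with $\eta=\varepsilon$ in the zero-respecting case. ∎

A condition *belongs to* a node if it concerns one of the node's agents, or a project liked by one of them. Distances between nodes ignore the direction of arcs.

**Lemma 6.3 (The gadget is correct).** *Suppose that all conditions belonging to nodes within distance $4$ of $\tau$ hold with $\eta=0$. If $\sum_{\sigma\to\tau}z_\sigma\ge3/5$, then $z_\tau=0$. If $\sum_{\sigma\to\tau}z_\sigma\le2/5$, then $z_\tau=1$.*

*Proof.* For $\eta=0$, condition (L1) says that $p_{ij}$ is at least $\alpha_i$ times the right slope of $f_{ij}$ at $x_j$. If $x_j>0$, it also says that $p_{ij}$ is at most $\alpha_i$ times the left slope. Agents spend their endowments exactly, and the prices of a funded project sum to $1$.

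Three facts follow at once. Every output agent $o$ has $\alpha_o\le1$, because of its project $\mathrm{res}$. No project is funded beyond the largest of its caps. An input agent's price for a funded switch is at most $3/100$. We proceed in six steps.

*Step 1: every arc $e$ has $x_e\le400$.* Otherwise its input agent has price $0$ and its output agent has price at most $1/2$. It follows that on a funded arc, the output agent $o$ has price exactly $\alpha_o/2$, and the input agent has price $1-\alpha_o/2$.

*Step 2: every output agent $o=o_\sigma$ has $\alpha_o\ge199/200$.* If $\alpha_o<1$, then $\mathrm{res}_\sigma$ is unfunded. The agent spends at most $200\alpha_o$ on each outgoing arc and at most $d_\sigma$ on the switch. So $200d_\sigma\le200d_\sigma\alpha_o+d_\sigma$.

*Step 3: every input agent $a=a_\sigma$ has $\alpha_a\ge1$.* Otherwise $\mathrm{lo}_\sigma$ and $\mathrm{hi}_\sigma$ are unfunded. By Steps 1 and 2, the agent spends at most $201$ on each incoming arc. It spends at most $1/50$ on the switch. Since $k_\sigma\le2$, the total is less than its endowment $200k_\sigma+5/2$.

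*Step 4: every arc $e$ has $x_e=400$.* Otherwise its two prices sum to at least $\alpha_a+\alpha_o/2>1$.

*Step 5: the payment on an arc.* Let $\sigma\to\tau$ and $o=o_\sigma$. The budget equation of $o$ is
$$200d_\sigma\alpha_o+p_{o,\mathrm{sw}_\sigma}d_\sigma z_\sigma+x_{\mathrm{res}_\sigma}=200d_\sigma .$$
If $\mathrm{res}_\sigma$ were funded, we would have $\alpha_o=1$, and the left side would be too large. So $200(1-\alpha_o)=\zeta_\sigma$, where
$$\zeta_\sigma:=p_{o,\mathrm{sw}_\sigma}z_\sigma\in[0.97z_\sigma,\ z_\sigma].$$
Agent $a_\tau$ therefore pays $400-200\alpha_o=200+\zeta_\sigma$ for this arc.

*Step 6: the switch.* The budget equation of $a=a_\tau$ now reads
$$x_{\mathrm{lo}_\tau}+x_{\mathrm{hi}_\tau}+p_{a,\mathrm{sw}_\tau}x_{\mathrm{sw}_\tau}=\frac52-\sum_{\sigma\to\tau}\zeta_\sigma .$$

Suppose $\sum z_\sigma\ge3/5$. Then the right side is below $2$, so $\mathrm{lo}_\tau$ is below its cap and $\alpha_a\le1$. If the switch were funded, its prices would sum to at most $1/100+49/50<1$. Hence $z_\tau=0$.

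Suppose $\sum z_\sigma\le2/5$. Then $x_{\mathrm{hi}_\tau}\ge2.5-0.4-2-0.06>0$, so $\alpha_a=3$. If the switch were below its cap, its prices would sum to at least $\frac3{100}+\frac{49}{50}\cdot\frac{199}{200}>1$. Hence $z_\tau=1$.

It remains to check locality. Steps 1 and 2 use only conditions belonging to the output agent's node. Steps 3 and 4 use only the input agent's node and its in-neighbors. Step 5 applies Step 4 to the arcs leaving in-neighbors of $\tau$. All nodes involved are within distance $4$ of $\tau$. ∎

### 6.3 Approximate Equilibria

*Proof of the hardness part of Theorem 6.1.* Fix $\kappa$. We claim that there is $\eta_0>0$, independent of the game, such that every $\eta_0$-solution decodes to a $\frac1{10}$-equilibrium.

Suppose not. Then there is a sequence of games with $\eta$-solutions, where $\eta\to0$, such that each solution violates the threshold condition at some node $\tau$. Degrees are bounded. So, up to renaming, the conditions belonging to nodes within distance $4$ of $\tau$ form one of finitely many systems. Pass to a subsequence on which this system is the same.

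Its variables are bounded: $\alpha_i\le3$, $p_{ij}\le1$, and for $\eta\le1$ we have $x_j\le1000$ by (L2) and (L3). Pass to a subsequence on which they converge. The limit satisfies the system with $\eta=0$. It also satisfies either $\sum_{\sigma\to\tau}z_\sigma\ge3/5$ and $z_\tau\ge1/10$, or $\sum_{\sigma\to\tau}z_\sigma\le2/5$ and $z_\tau\le9/10$. This contradicts Lemma 6.3.

Take a positive rational $\varepsilon_0\le\eta_0/4$. By Lemma 6.2, both kinds of approximate equilibrium in the theorem decode to a $\frac1{10}$-equilibrium. Theorem 3.4 completes the proof. ∎

Every agent in the construction likes an uncapped project, so these instances are cap-sufficient. Theorem 5.2 therefore computes an exact core allocation for them in polynomial time.

## 7 Conclusion

With common caps, an exact Lindahl equilibrium can be computed to any number of bits in polynomial time. With caps that disagree by any fixed factor, even approximate equilibrium is PPAD-complete. An exact weak core allocation can be computed in polynomial time in both cases.

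Several questions remain. Theorem 4.5 does not decide equalities, such as whether a given project receives exactly zero funding. Our algorithms are only weakly polynomial for general valuations. The constant $\varepsilon_0$ comes from a compactness argument and is not explicit. Finally, we do not know whether approximating an exact SPLC equilibrium is complete for the corresponding class based on FIXP.

## Appendix A: Membership in PPAD

Pyne and Verma (2026) prove a membership result for a multiplicative notion of equilibrium. We give a direct argument for the additive, zero-respecting notion used in Theorem 6.1.

Let $V\ge1$ bound all slopes. Put $X=B+1$, $\delta=\varepsilon/(2mV)$ and $A=1+4B/\varepsilon$. Define the smoothed slopes $\varphi_{ij}(t)=(f_{ij}(t+\delta)-f_{ij}(t))/\delta$. By concavity,
$$f_{ij}(t')\le f_{ij}(t)+\varphi_{ij}(t)(t'-t)+\delta V\qquad\text{for all }t,t'\ge0.\tag{5}$$

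For $(x,\alpha)\in[0,X]^M\times[0,A]^N$, let $\pi_{ij}=\alpha_i\varphi_{ij}(x_j)$ and $e_i=\sum_j\pi_{ij}x_j$. Consider the map
$$x_j\mapsto x_j+\sum_i\pi_{ij}-1,\qquad\alpha_i\mapsto\alpha_i+B_i-e_i,$$
with each coordinate truncated to its interval. It satisfies the hypotheses of Theorem 3.5. Take a $\rho$-approximate fixed point. For small enough $\rho$, the following hold.

- $e_i\le B_i+\rho$. Otherwise $\alpha_i\le\rho$, and so $e_i\le\rho mVX<B_i$.
- $\sum_i\pi_{ij}\le1+\rho$. Otherwise $x_j\ge X-\rho$, and so $\sum_ie_i>X-\rho>B+n\rho$.
- For each $j$, either $x_j\le\rho$ or $\sum_i\pi_{ij}\ge1-\rho$.
- For each $i$, either $\alpha_i\ge A-\rho$ or $e_i\ge B_i-\rho$.

Put $\theta=1+\rho\max\{1,1/\min_iB_i\}$ and $p=\pi/\theta$. These prices are zero-respecting, and they satisfy $\langle p_i,x\rangle\le B_i$ and $\sum_ip_{ij}\le1$. Moreover,
$$x_j\Big(1-\sum_ip_{ij}\Big)\le X(\theta-1+\rho),\qquad\text{and hence}\qquad\sum_jx_j\le B+mX(\theta-1+\rho).$$

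The last item above gives $\alpha_i>0$. If $\langle p_i,y\rangle\le B_i$, then (5) yields
$$u_i(y)-u_i(x)\le\frac{\theta B_i-e_i}{\alpha_i}+\frac\varepsilon2 .$$
If $\alpha_i\ge A-\rho$, the first term is at most $\varepsilon/2$, provided that $\rho\le1$ and $\theta\le2$. Otherwise $e_i\ge B_i-\rho\ge B_i/2$, so $\alpha_i\ge B_i/(2mVX)$. The first term is then at most $2mVX(\theta-1+\rho/B_i)$.

Each remaining error is at most $\rho$ times a number of polynomial bit length. So a suitable $\rho$ of polynomial bit length makes $(x,p)$ a zero-respecting $\varepsilon$-Lindahl equilibrium. ∎
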